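\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title[Fine analytic continuation and the mean value inequality]{Fine analytic continuation, pluripolar hulls and the mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Edlund and J\"oricke that the pluripolar hull of the graph of an analytic function in the unit disk contains, over a fine neighborhood of a boundary point, the graph of its fine analytic continuation at that point. The proof glues two subharmonic functions and applies the mean value inequality once. It uses neither harmonic measure nor the theory of finely subharmonic functions. A second gluing gives a short proof of the result in the opposite direction: the projection of the hull is finely open, and it meets the unit circle unless the graph is complete pluripolar.
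\end{abstract}
\maketitle

\section{Introduction}\label{intro}\noindent
The \emph{pluripolar hull} $E^*$ of a set $E\subset\C^2$ consists of the points at which every plurisubharmonic function on $\C^2$ that is $-\infty$ on $E$ takes the value $-\infty$. If some plurisubharmonic function on $\C^2$ is $-\infty$ on $E$ and finite elsewhere, then $E$ is \emph{complete pluripolar}, and $E^*=E$. We write $\Gamma_f(A)=\{(z,f(z)):z\in A\}$ for the graph of $f$ over $A\subset\C$, $\pi_1$ for the projection $(z,w)\mapsto z$, $D(p,r)$ for the open disk $\{|z-p|<r\}$, and $\D=D(0,1)$.

Let $f$ be analytic in $\D$. An analytic continuation of $f$ across the circle enlarges the hull of $\Gamma_f(\D)$. Levenberg, Martin and Poletsky \cite{LMP} expected the graph to be complete pluripolar in the absence of such a continuation, but Edigarian and Wiegerinck \cite{EW1} found a counterexample. Edlund and J\"oricke \cite{EJ} explained the examples known at the time by continuation in the fine topology. Our purpose is to simplify the proof of their theorem.

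The fine topology is the coarsest one in which subharmonic functions are continuous. A set $T\subset\C$ is \emph{thin} at $p$ if there is a subharmonic function $v$ near $p$ with $v(p)>-\infty$ and $v(z)\to-\infty$ as $z\to p$ in $T\sm\{p\}$. (The last condition is void if $T$ does not accumulate at $p$.) This is one of the standard equivalent definitions, and the fine neighborhoods of $p$ are the sets which contain $p$ and have complement thin at $p$; see \cite{Bre}. As in \cite{EJ}, a \emph{closed fine neighborhood} is required to be closed and connected in the Euclidean topology. The following definition is also taken from \cite{EJ}.

\begin{Def}
Let $V$ be a closed fine neighborhood of $p$. A function $\F$ on $V$ is \emph{finely analytic at $p$} if it is the uniform limit on $V$ of functions $\F_n$, each analytic in an open set containing $V$. It is a \emph{fine analytic continuation} of $f$ at $p\in\partial\D$ if, in addition, $V\supset\D\cap D(p,r)$ for some $r>0$ and $\F=f$ on $V\cap\D$.
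\end{Def}

The main result is Theorem 1 of \cite{EJ}, with all three of its assertions.

\begin{Thm}[Edlund and J\"oricke]\label{Thm1}
Let $\F$, defined on $V$, be a fine analytic continuation at $p\in\partial\D$ of an analytic function $f$ in $\D$.
\begin{enumerate}
\item[(i)] We have $\Gamma_\F(V_1)\subset(\Gamma_f(\D))^*$ for some closed fine neighborhood $V_1\subset V$ of $p$.
\item[(ii)] We have $\Gamma_\F(G)\subset(\Gamma_f(\D))^*$ for every component $G$ of $\operatorname{Int}V\sm\overline\D$ which is not thin at $p$.
\item[(iii)] If $V=\overline{D(p,r)}\sm U$, where $U$ is open and both $U$ and $\overline U\sm\overline\D$ are thin at $p$, then there is exactly one such component.
\end{enumerate}
\end{Thm}

The original proof exhausts the complement of $V$ by finite unions of simply connected compact sets. It estimates the harmonic measure of an arc uniformly in the resulting domains, and applies the two-constant theorem to translates of the $\F_n$. Edigarian, El Marzguioui and Wiegerinck \cite{EEW} later deduced (i) from Fuglede's fine potential theory \cite{Fu}. Their deduction is short, but it needs finely subharmonic functions and their convergence theorems, the local connectedness of the fine topology, and the theorem that such a function on a fine domain is $-\infty$ only on a polar set. It also gives more, namely propagation from any non-polar set to a whole fine domain. We do not reprove that extension.

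Our proof rests on one observation. Let $v\le0$ be subharmonic near $p$, less than $-1$ off $V$, and close to $0$ at $p$. If $u$ is plurisubharmonic and negative on the graph of $\F$, then $\max\{u(z,\F(z))+v(z),-1\}$, extended by $-1$, is an ordinary subharmonic function in a full disk about $p$. If $u=-\infty$ on $\Gamma_f(\D)$, this function equals $-1$ on about half of the disk, and the mean value inequality finishes the argument.

The gluing formula is not new. El Marzguioui and Wiegerinck \cite[Theorems 3.1 and 4.1]{EMW}, following \cite[pp.~88--90]{Fu}, use it for finely plurisubharmonic functions. They obtain the plurisubharmonicity of the glued function from fine potential theory, and conclude by the Bedford--Taylor theorem on negligible sets and an earlier uniqueness theorem. The simplification here is to glue the approximating functions, for which no theory is needed, and to conclude by a single area mean.

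The same proof gives the version of the theorem for an arc \cite[Theorem 2]{EJ}.

\begin{Cor}\label{Cor1}
Let $\F$ be finely analytic at $p$ on $V=\overline{D(p,r)}\sm U$, with $U$ open and thin at $p$. Let $\gamma$ be a smooth cross-cut of $D(p,r)$ through $p$, with sides $D_+$ and $D_-$, and assume that $\overline U\sm\gamma$ is thin at $p$. Then $D_\pm\sm\overline U$ has exactly one component $V_\pm$ which is not thin at $p$, and each of the graphs $\Gamma_\F(V_+)$, $\Gamma_\F(V_-)$ lies in the pluripolar hull of the other.
\end{Cor}

In the opposite direction, Theorems 3 and 4 of \cite{EJ} produce a fine neighborhood of a boundary point from a non-trivial hull. They concern the closure of the hull, and the second assumes that $f$ is bounded. We prove the following stronger form.

\begin{Thm}\label{Thm2}
For every analytic function $f$ in $\D$ the set $\pi_1((\Gamma_f(\D))^*)$ is finely open. If it does not meet $\partial\D$, then $\Gamma_f(\D)$ is complete pluripolar. Thus either the graph is complete pluripolar, or the projection of its hull is a fine neighborhood of some point of $\partial\D$.
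\end{Thm}

This statement is known: it appears in the journal version \cite{EJ2}, and fine openness was also proved by Edigarian \cite{Ed}. I know these two improvements from their abstracts, so the numbering and the comparison of proofs refer to \cite{EJ}. The argument there combines harmonic measure with theorems of Levenberg and Poletsky \cite{LP}, Zeriahi \cite{Ze}, and Edigarian and Wiegerinck \cite{EW2}. Ours assumes none of these. Its point is that the maximum of a relative extremal function over the fibers of $\pi_1$ is subharmonic.

Theorem \ref{Thm1} and Corollary \ref{Cor1} are proved in Section \ref{Section2}, and Theorem \ref{Thm2} in Section \ref{Section3}. The two sections are independent. Both use only textbook properties of subharmonic and plurisubharmonic functions, among them the fact that a plurisubharmonic function on $\C^2$ is a decreasing limit of smooth ones.

\section{Points in the hull}\label{Section2}

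The propagation in Theorem \ref{Thm1} comes from the following lemma and proposition.

\begin{Lem}\label{Lem1}
Let $\F$ be finely analytic at $p$ on $V$. Let $v\le0$ be subharmonic in a disk $\Delta$, with $v\le-1$ on $\Delta\sm V$. Let $u$ be plurisubharmonic on $\C^2$ and negative on the compact set $\Gamma_\F(V\cap\overline\Delta)$. Then
\[
s(z)=\begin{cases}\max\{u(z,\F(z))+v(z),\,-1\},&z\in\Delta\cap V,\\ -1,&z\in\Delta\sm V,\end{cases}
\]
is subharmonic in $\Delta$.
\end{Lem}

\begin{proof}
First let $u$ be smooth. Then $u(z,\F_n(z))\to u(z,\F(z))$ uniformly on $V\cap\overline\Delta$. So for large $n$ the function $u(z,\F_n(z))$ is negative and subharmonic in an open set $O_n$ with $\Delta\cap V\subset O_n\subset\Delta$. The function
\[
s_n(z)=\max\{u(z,\F_n(z))+v(z),\,-1\}
\]
is subharmonic in $O_n$ and equals $-1$ on $O_n\sm V$. The open sets $O_n$ and $\Delta\sm V$ cover $\Delta$, so $s_n$, extended by $-1$, is subharmonic in $\Delta$. Finally, $s_n\to s$ uniformly.

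A general $u$ is a decreasing limit of smooth plurisubharmonic functions. By compactness they are eventually negative on $\Gamma_\F(V\cap\overline\Delta)$, and the corresponding subharmonic functions decrease to $s$.
\end{proof}

\begin{Prop}\label{Prop1}
Let $\F$ be finely analytic at $p$ on $V$, and let $A\subset V$ be a measurable set of positive upper area density at $p$. Then $\Gamma_\F(W)\subset(\Gamma_\F(A))^*$ for some finely open set $W$ with $p\in W\subset V$.
\end{Prop}

\begin{proof}
Fix $c\in(0,1)$ such that $A\cap D(p,\rho)$ has area at least $4c\pi\rho^2$ for arbitrarily small $\rho$. Take $v$ from the definition of thinness of $\C\sm V$ at $p$, and add a constant so that $v(p)=-c/2$. Choose one of the above radii $\rho$ so small that $v<0$ on $\Delta=D(p,3\rho)$ and $v<-1$ on $\Delta\sm V$. The set
\[
W=\{a\in D(p,\rho):v(a)>-c\}
\]
is finely open, and $p\in W\subset V$.

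Let $u$ be plurisubharmonic on $\C^2$ and $-\infty$ on $\Gamma_\F(A)$. After subtracting a constant we can apply Lemma \ref{Lem1} to $\varepsilon u$, for any $\varepsilon>0$. The resulting function $s$ is non-positive and equals $-1$ on $A\cap\Delta$. For $a\in W$ we have $D(p,\rho)\subset D(a,2\rho)\Subset\Delta$, and therefore, with $m_2$ denoting area,
\begin{equation}\label{mean}
\varepsilon u(a,\F(a))+v(a)\le s(a)\le\frac1{4\pi\rho^2}\iint_{D(a,2\rho)}s\,dm_2\le-c .
\end{equation}
If $u(a,\F(a))$ were finite, letting $\varepsilon\to0$ would give $v(a)\le-c$. Hence $u(a,\F(a))=-\infty$.
\end{proof}

With $A=V\cap\D$, this already puts the graph of $\F$ over a fine neighborhood of $p$ into the hull. The connectedness of $V_1$ and the assertions about components depend on classical facts about thin sets (see \cite{Bre}, and \cite{De} for the rays). We include their proofs.

\begin{Lem}\label{Lem2}
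Let $T$ be thin at $p$, and $p\notin T$.
\begin{enumerate}
\item[(a)] For all small $R$, the radii $\rho\in(0,R)$ with $\partial D(p,\rho)\cap T=\emptyset$ include a set of measure at least $R/2$.
\item[(b)] Almost every ray from $p$ has an initial segment which misses $T$.
\item[(c)] Some closed fine neighborhood of $p$ misses $T$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $p=0$, and take $v$ from the definition of thinness. Since $v(0)$ is finite, the Riesz decomposition shows that near $0$ the function $v$ differs by a bounded function from
\[
q(z)=\int\log|1-z/\zeta|\,d\mu(\zeta),
\]
where $\mu$ is a finite positive measure with compact support and no mass at $0$. Thus $q\to-\infty$ along $T$.

(a) Write $\log^-=\max\{-\log,0\}$. On the circle $|z|=\rho$ we have $q\ge-m(\rho)$, where $m(\rho)=\int\log^-\big|1-\rho/|\zeta|\big|\,d\mu(\zeta)$. The function $\log^-|1-t|$ is at most $\log2$ on $(0,1/2)$ and has integral $2$ over $(0,\infty)$, so its mean over any interval $(0,x)$ is at most $4$. By Fubini's theorem the mean of $m$ over $(0,R)$ is at most $4\|\mu\|$. Hence $q\ge-8\|\mu\|$ on the circles with radii in a subset of $(0,R)$ of measure at least $R/2$. For small $R$ these circles miss $T$.

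(b) On the ray $\arg z=\theta$ we have $q\ge\int\log|\sin(\theta-\arg\zeta)|\,d\mu(\zeta)$. By Fubini's theorem this bound is finite for almost every $\theta$.

(c) Fix $b<v(0)$. The open set $U_1=\{v<b\}$ is thin at $0$ and contains the part of $T$ near $0$. By (a) there is a small $r_1$ with $\partial D(0,r_1)\cap U_1=\emptyset$. Then $V_1=\overline{D(0,r_1)}\sm U_1$ is a compact fine neighborhood of $0$ which misses $T$. If it were disconnected, it would have a non-empty compact, relatively open part $X$ disjoint from $\partial D(0,r_1)$. There would be an open set $O$ with $X\subset O\Subset D(0,r_1)$ and $\partial O\subset U_1$. The maximum principle would give $v<b$ on $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
The set $A=V\cap\D$ has density $1/2$ at $p$, and $\Gamma_\F(A)\subset\Gamma_f(\D)$. Let $W$ be given by Proposition \ref{Prop1}. Then (i) follows from Lemma \ref{Lem2}(c) with $T=\C\sm W$.

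(ii) Since $G$ is not thin at $p$, it meets $W$. The finely open set $G\cap W$ has positive area, by Lemma \ref{Lem2}(a) applied at one of its points. Let $u$ be plurisubharmonic on $\C^2$ and $-\infty$ on $\Gamma_f(\D)$. As $\F$ is analytic in the domain $G$, the function $u(z,\F(z))$ is either subharmonic or identically $-\infty$ there. It is $-\infty$ on $G\cap W$, so the second case holds.

(iii) Put $\Omega=D(p,r)\sm\overline\D$ and $T=\overline U\sm\overline\D$, so that $\operatorname{Int}V\sm\overline\D=\Omega\sm T$. By Lemma \ref{Lem2}(b), $\Omega\sm T$ contains an open segment $\sigma$ with endpoint $p$. Let $G$ be the component containing $\sigma$. It meets every small circle about $p$, so it is not thin at $p$, by Lemma \ref{Lem2}(a). If a small circle about $p$ misses $T$, its intersection with $\Omega$ is an arc which meets $\sigma$ and therefore lies in $G$. Any component which is not thin at $p$ accumulates at $p$. Being connected, it meets all small circles about $p$, hence one of these arcs, and so it equals $G$.
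\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1}]
Each of $D_\pm$ contains a truncated sector with vertex $p$ and meets every small circle about $p$ in a single arc. So the proof of (iii) applies with $\Omega=D_\pm$ and $T=\overline U\sm\gamma$, and gives the components $V_\pm$. They contain the arcs of all small circles which miss $T$, so by Lemma \ref{Lem2}(a) they have positive upper density at $p$. Apply Proposition \ref{Prop1} with $A=V_\pm$, and then the proof of (ii) with $G=V_\mp$.
\end{proof}

\section{Points outside the hull}\label{Section3}

We turn to Theorem \ref{Thm2}. Put $\Gamma=\Gamma_f(\D)$ and $K=\Gamma_f(\overline{D(0,1/2)})$. A plurisubharmonic function on $\C^2$ which is $-\infty$ on $K$ is $-\infty$ on $\Gamma$.

For $x=(z,w)$ let $\|x\|=\max\{|z|,|w|\}$, and let $P_j=\{\|x\|\le j\}$. Throughout, $j\ge2$ is an integer so large that $K\subset P_{j/3}$. Denote by $\mathcal P_j$ the family of continuous functions $\psi:P_j\to(-\infty,0]$ which are plurisubharmonic in the interior and satisfy $\psi\le-1$ on $K$. Define
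\[
\omega_j(x)=\inf_{\psi\in\mathcal P_j}(-\psi(x))\quad(x\in P_j),\qquad
g_j(z)=\max_{|w|\le j}\omega_j(z,w)\quad(|z|\le j).
\]
Both functions are non-negative and upper semi-continuous. The function
\[
\theta_j(x)=\max\{\log(\|x\|/j),-1\}
\]
belongs to $\mathcal P_j$ and vanishes on $\partial P_j$, so $g_j=0$ on $|z|=j$. Since $\mathcal P_j$ is closed under finite maxima, a covering argument gives the following property.
\begin{quote}
$(*)$ If $\varphi$ is continuous on a compact set $L\subset P_j$ and $\omega_j<-\varphi$ on $L$, then $\psi>\varphi$ on $L$ for some $\psi\in\mathcal P_j$.
\end{quote}

The first lemma is a form of results of Levenberg and Poletsky \cite{LP} and Zeriahi \cite{Ze}. The gluing in the second is akin to that in the localization principle of \cite[Theorem 4.1]{EW2}.

\begin{Lem}\label{Lem3}
We have $\Gamma^*=\bigcup_j\{\omega_j>0\}$. If $Y$ is a non-empty $\sigma$-compact set disjoint from this union, then some plurisubharmonic function on $\C^2$ is $-\infty$ on $\Gamma$ and finite on $Y$.
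\end{Lem}

\begin{proof}
Let $x\in P_j\sm\Gamma^*$. Take $u$ plurisubharmonic on $\C^2$, $-\infty$ on $\Gamma$, finite at $x$ and negative on $P_j$. Let $u_k$ be smooth plurisubharmonic functions decreasing to $u$. For each $\varepsilon>0$, compactness gives $\varepsilon u_k\in\mathcal P_j$ for large $k$. So $\omega_j(x)\le-\varepsilon u(x)$, and hence $\omega_j(x)=0$.

Next write $Y$ as an increasing union of compact sets $Y_j\subset P_j$. By $(*)$ there is $\psi_j\in\mathcal P_j$ with $\psi_j>-2^{-j}$ on $Y_j$. The function $\widetilde\psi_j$ equal to $\max\{\psi_j,\theta_j\}$ on $P_j$ and to $\theta_j$ elsewhere is continuous and plurisubharmonic on $\C^2$, because $\psi_j\le0=\theta_j$ on $\partial P_j$. The series $\sum_j\widetilde\psi_j$ is finite on $Y$. On each bounded set its terms are eventually non-positive, so its sum is plurisubharmonic. The sum is $-\infty$ on $K$, hence on $\Gamma$. Taking for $Y$ a single point gives the remaining inclusion $\Gamma^*\subset\bigcup_j\{\omega_j>0\}$.
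\end{proof}

\begin{Lem}\label{Lem4}
Let $B\Subset D(0,j)$ be a disk and $Q=\overline B\times\{|w|\le j\}$. Let $\varphi\le0$ be continuous on $Q$ and plurisubharmonic in its interior, with $\varphi\le-1$ on $K\cap Q$. If $\omega_j<-\varphi$ on $L=\partial B\times\{|w|\le j\}$, then $\omega_j\le-\varphi$ on $Q$.
\end{Lem}

\begin{proof}
By $(*)$ choose $\psi\in\mathcal P_j$ with $\psi>\varphi$ on $L$. The function equal to $\max\{\psi,\varphi\}$ on $Q$ and to $\psi$ on $P_j\sm Q$ coincides with $\psi$ near $L$. It therefore belongs to $\mathcal P_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
We claim that $g_j$ is subharmonic in the annulus $A_j=\{1/2<|z|<j\}$. (Subharmonicity of maxima over fibers is familiar for pseudoconcave sets; compare \cite{Sl}.) Let $B\Subset A_j$ be a disk and $h$ a harmonic polynomial with $g_j<h$ on $\partial B$. Then $h>0$ on $\overline B$, and no point of $K$ lies over $\overline B$. Lemma \ref{Lem4} with $\varphi(z,w)=-h(z)$ gives $g_j\le h$ in $B$, which proves the claim. By Lemma \ref{Lem3},
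\begin{equation}\label{proj}
\pi_1(\Gamma^*)=\D\cup\bigcup_j\{z\in A_j:g_j(z)>0\},
\end{equation}
and this set is finely open.

Now assume that it misses $\partial\D$. Then $g_j=0$ on $\partial\D$ for every $j$. Since also $g_j=0$ on $|z|=j$, the maximum principle gives $g_j=0$ for $1\le|z|\le j$.

Consider a point $x_0=(z_0,w_0)\in P_j\sm\Gamma$ with $|z_0|<1$, and let $\delta>0$. By upper semi-continuity there is $r\in(|z_0|,1)$ with $g_j<\delta$ on $|z|=r$. Put $M=j+\max_{|z|\le r}|f(z)|$. For every $\varepsilon>0$, Lemma \ref{Lem4} applies to $B=D(0,r)$ and
\[
\varphi(z,w)=\max\Big\{\varepsilon\log\frac{|w-f(z)|}{M},\,-1\Big\}-\delta .
\]
Indeed, $\varphi\le-\delta$ on $Q$ and $\varphi<-1$ on $K\cap Q$. Thus
\[
\omega_j(x_0)\le\delta+\varepsilon\log\frac{M}{|w_0-f(z_0)|}.
\]
Letting first $\varepsilon\to0$ and then $\delta\to0$ gives $\omega_j(x_0)=0$.

We have shown that $\omega_j=0$ on $P_j\sm\Gamma$ for every $j$. The set $Y=\C^2\sm\Gamma$ is the union of the closed set $\{|z|\ge1\}$ and an open set, so it is $\sigma$-compact. By Lemma \ref{Lem3}, $\Gamma$ is complete pluripolar.
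\end{proof}

\end{document}
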